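\documentclass[11pt]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\proofname}{\bf Proof}

\newcommand{\El}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bM}{\mathbb M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}

\title{A short proof of rigidity for the property (T) factors\\ of fiber products of Rips constructions}
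\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chifan, Das, Houdayer and Khan described all isomorphisms between amplifications of the factors $\El(G)$, where $G$ is a fiber product of Belegradek--Osin Rips constructions, and deduced that these property (T) factors have trivial fundamental group. We give a short proof of their theorem. It combines Ozawa's relative solidity theorem with elementary Fourier and weak mixing arguments. The bi-exactness needed for Ozawa's theorem is derived directly from the slimness of relative geodesic triangles. Neither property (T) nor residual finiteness plays a role.
\end{abstract}

\section{Introduction}

The fundamental group $\mathcal F(\cM)$ of a II$_1$ factor $\cM$ goes back to Murray and von Neumann \cite{MvN43}. It is the subgroup of $\mathbb R_+$ generated by the traces of the projections $p$ for which $p\cM p\cong\cM$. Connes proved that it is countable when $\cM=\El(G)$ for an icc property (T) group $G$ \cite{Co80}, and Popa found the first factors for which it is trivial \cite{Po01}. The first such factors with property (T) are due to Chifan, Das, Houdayer and Khan \cite{CDHK20}. Further examples appear in \cite{DK22,CIOS23}.

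The main theorem of \cite{CDHK20} concerns a class of groups $\mathscr S$ introduced in \cite{CDK19}. One starts from a product $Q=Q_1\times Q_2$ of icc, torsion free, residually finite, hyperbolic property (T) groups. The Rips construction of Belegradek and Osin \cite{BO06} supplies icc, torsion free, property (T) groups $N_1,N_2$, with actions of $Q$ such that each $N_i\rtimes Q$ is hyperbolic relative to $\{Q\}$. The members of $\mathscr S$ are the groups $(N_1\times N_2)\rtimes Q$, formed with the diagonal action. Our purpose is to give a simpler proof of the following result.

\begin{thma}[{\cite[Theorems B and 4.6]{CDHK20}}]
Let $G=(N_1\times N_2)\rtimes Q$ and $H=(M_1\times M_2)\rtimes P$ belong to $\mathscr S$, let $p\in\El(H)$ be a projection, and let $\Theta:\El(G)\to p\El(H)p$ be a $\ast$-isomorphism. Then $p=1$. Moreover, after interchanging $M_1$ and $M_2$ if necessary, there are $\ast$-isomorphisms $\Theta_i:\El(N_i)\to\El(M_i)$, a group isomorphism $\delta:Q\to P$, a character $\eta:Q\to\mathbb T$ and a unitary $u\in\El(H)$ such that
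\[
\Theta((x_1\otimes x_2)u_g)=\eta(g)\,u\,(\Theta_1(x_1)\otimes\Theta_2(x_2))\,v_{\delta(g)}\,u^*
\qquad\text{for all }x_i\in\El(N_i),\ g\in Q.
\]
\end{thma}

The interchange is left implicit in \cite{CDHK20}. It cannot be omitted, as the flip automorphism shows when the two Rips constructions coincide.

\begin{corb}[\cite{CDHK20}]
If $G\in\mathscr S$, then $\mathcal F(\El(G))=\{1\}$. Hence the amplifications $\El(G)^t$, $t>0$, are pairwise non-isomorphic.
\end{corb}

The paper \cite{CDHK20} also treats a family of groups due to Valette by an independent argument, which we do not revisit.

The original proof of Theorem A, whose method is also used in \cite{DK22}, has three stages. Commuting subalgebras are located using Dehn filling, the dichotomy of Popa and Vaes \cite{PV12}, the free product theory of \cite{IPP05} and results of \cite{CDK19}. Next, $\El(N_1\times N_2)$ and $\El(Q)$ are each identified up to unitary conjugacy, by intertwining in both directions and using index theory and a Galois correspondence. Finally, a height estimate in the spirit of \cite{IPV10} and a theorem of Krogager and Vaes \cite{KV15} give $p=1$ and produce $\delta$. We keep the order of these stages, but use none of these tools.
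\begin{enumerate}
\item Commuting subalgebras are located by two applications of Ozawa's theorem (Theorem \ref{locate}).
\item We only intertwine from $G$ to $H$. Torsion freeness of $P$ puts $\Theta(\El(N_1\times N_2))$ inside $\cB=\El(M_1\times M_2)$, and this already yields $\delta$ (Proposition \ref{core}).
\item The formula $x\mapsto\Theta(u_g)xv_{\delta(g)}^*$ defines a representation of $Q$ on $pL^2(\cB)$ which is not weakly mixing. A unit vector in a finite dimensional invariant subspace turns out to be a unitary. This gives $p=1$, $u$ and $\eta$ at once (Proposition \ref{acting}).
\end{enumerate}
The resulting statement, Theorem \ref{main}, has weaker hypotheses than Theorem A. In particular, no hyperbolicity is assumed of $G$.

The first stage needs the bi-exactness of a relatively hyperbolic group relative to an exact peripheral subgroup. This is a recent theorem of Chifan, Toyosawa and Yang \cite[Theorem 3.14]{CTY26}, and Chifan gave a second proof in \cite{Ch26}. Both proofs combine an array of Oyakawa \cite{Oy23} with an analysis of products of peripheral cosets. Relative solidity for exact, residually finite peripheral subgroups had been obtained in \cite{AACK25}. We do not rely on these works, and instead give a one-page proof in Theorem \ref{biexact}.

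Apart from textbook facts, our external inputs are Popa's intertwining theorem, two theorems of Ozawa, and two basic results from Osin's memoir. All are stated in Section \ref{prelim}. Several of our lemmas adapt known arguments; we indicate their sources and include the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Notation and Terminology}

Groups are countable, and icc groups are understood to be nontrivial. For $K\leqslant H$, the virtual centralizer $vC_H(K)$ consists of the elements of $H$ with finite orbit under conjugation by $K$. If it is trivial, then $\El(K)'\cap\El(H)=\mathbb C$.

In this section $H$ is an icc group and $\cM=\El(H)$, with trace $\tau$ and canonical unitaries $(v_h)_{h\in H}$. For $F\subseteq H$, let $\Pi_F$ be the orthogonal projection of $L^2(\cM)=\ell^2(H)$ onto $\ell^2(F)$. For $K\leqslant H$, let $E_K$ be the trace preserving expectation onto $\El(K)$. These maps are applied to matrices entrywise.

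Projections denoted by $p$ are nonzero, and von Neumann subalgebras $\cC\subseteq p\cM p$ have unit $p$. We write $(\cC)_1$ for the unit ball, $\mathscr U(\cC)$ for the unitary group and $\mathscr N_{p\cM p}(\cC)$ for the group of unitaries of $p\cM p$ normalizing $\cC$. We call $\cC$ \emph{regular} if this group generates $p\cM p$.

\subsection{Intertwining Techniques}

\begin{theorem}[{Popa \cite[Theorem 2.1, Corollary 2.3]{Po03}; see also \cite[Appendix F]{BO08}}]\label{popa}
Let $K\leqslant H$, let $\cC\subseteq p\cM p$ be a von Neumann subalgebra, and let $\mathcal G\subseteq\mathscr U(\cC)$ be a group generating $\cC$. The following are equivalent.
\begin{enumerate}
\item There are a projection $r\in\cC$, a normal $\ast$-homomorphism $\theta:r\cC r\to\El(K)$ and a nonzero partial isometry $\xi\in r\cM$ with $c\xi=\xi\theta(c)$ for all $c\in r\cC r$.
\item There are a projection $q\in\bM_n(\El(K))$, a unital normal $\ast$-homomorphism $\theta:\cC\to q\bM_n(\El(K))q$ and a nonzero partial isometry $\xi\in p\bM_{1,n}(\cM)q$ with $c\xi=\xi\theta(c)$ for all $c\in\cC$.
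\item No sequence $c_j\in\mathcal G$ satisfies $\|E_K(xc_jy)\|_2\to0$ for all $x,y\in\cM$.
\end{enumerate}
\end{theorem}

When these conditions hold we write $\cC\prec\El(K)$. In (2), $\xi\xi^*$ commutes with $\cC$ and $\xi^*\xi$ commutes with $\theta(\cC)$. Also by (2), the relation $\prec$ passes to unital subalgebras of $\cC$.

Our first lemma is a form of Popa's mixing argument \cite[Theorem 3.1]{Po03}; compare \cite[Theorem 1.1]{IPP05}.

\begin{lemma}\label{mixing}
Let $K\leqslant S\leqslant H$, where $S$ is icc and $S\cap hSh^{-1}\subseteq K$ for all $h\in H\setminus S$. Suppose that $\cC\subseteq p\cM p$ satisfies $\cC\prec\El(S)$ and $\cC\nprec\El(K)$, and put $\cN=\mathscr N_{p\cM p}(\cC)''$. Then there is a nonzero partial isometry $\xi\in p\cM$ with $\xi\xi^*\in\cC'\cap p\cM p$ and $\xi^*\cN\xi\subseteq\El(S)$. In particular, $\cN\prec\El(S)$.
\end{lemma}

\begin{proof}
Take $q,\theta,\xi$ as in Theorem \ref{popa}(2) for $\cC\prec\El(S)$. Since $E_S(\xi^*\xi)$ commutes with $\theta(\cC)$, we may assume that its support is $q$. Choose $c_j\in\mathscr U(\cC)$ with $\|E_K(xc_jy)\|_2\to0$ for all $x,y\in\cM$. As $E_S(\xi^*\xi)\theta(c_j)=E_S(\xi^*c_j\xi)$, we have $\|E_K(x\theta(c_j))\|_2\to0$ for $x\in\bM_n(\El(S))E_S(\xi^*\xi)$, and by density for all $x\in\bM_n(\El(S))q$. Thus $\|\Pi_{sK}(\theta(c_j))\|_2\to0$ for every $s\in S$.

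Let $h\in H\setminus S$ and $h'\in H$. If $s,s'\in S$ and $h'sh,h's'h\in S$, then $s^{-1}s'\in S\cap hSh^{-1}\subseteq K$. So all such $s$ lie in one coset of $K$, and hence $\|E_S(v_{h'}\theta(c_j)v_h)\|_2\to0$. By linearity and approximation,
\begin{equation}\label{mix}
\|E_S(y^*\theta(c_j)y)\|_2\to0\qquad\text{for all }y\in\bM_n(\cM)\text{ with }E_S(y)=0.
\end{equation}
Given $u\in\mathscr N_{p\cM p}(\cC)$, put $y=\xi^*u\xi-E_S(\xi^*u\xi)$. Then $y=qyq$ and $\theta(c)y=y\theta(u^*cu)$ for $c\in\cC$. The norm in \eqref{mix} is therefore constantly equal to $\|E_S(y^*y)\|_2$, so $y=0$. It follows that $\xi^*\cN\xi\subseteq\bM_n(\El(S))$.

The projection $\xi^*\xi\in\bM_n(\El(S))$ has unnormalized trace at most $1$, and $\El(S)$ is a II$_1$ factor. Hence $\xi^*\xi=\zeta\zeta^*$ for some $\zeta\in\bM_{n,1}(\El(S))$, and $\xi\zeta$ is the required partial isometry. The last assertion follows from Theorem \ref{popa}(1), since $\xi\xi^*\in\cN$.
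\end{proof}

Let $K\lhd H$. Call a norm bounded set $\mathcal X\subseteq\cM$ \emph{$K$-tight} if for every $\varepsilon>0$ there is a finite $F\subseteq H$ with $\|x-\Pi_{FK}(x)\|_2\leq\varepsilon$ for all $x\in\mathcal X$. Finite sets, bounded subsets of $\El(K)$, and sums of two $K$-tight sets are $K$-tight. By Theorem \ref{popa}(3), a $K$-tight group $\mathcal G\subseteq\mathscr U(p\cM p)$ satisfies $\mathcal G''\prec\El(K)$. The next lemma is known; see \cite[Section 2]{Va10} and \cite[Lemma 2.3]{BV12}.

\begin{lemma}\label{tight}
Let $K\lhd H$.
\begin{enumerate}
\item If $\mathcal X$ and $\mathcal Y$ are $K$-tight, so is $\{xy:x\in\mathcal X,\ y\in\mathcal Y\}$.
\item If $\cC\subseteq p\cM p$ is regular and $\cC\prec\El(K)$, then $(\cC)_1$ is $K$-tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Pi_{hK}(x)=v_hE_K(v_h^*x)$, we have $\|\Pi_{FK}(x)\|\leq|F|\|x\|$. The element $\Pi_{FK}(x)\Pi_{F'K}(y)$ is supported on $FF'K$, and its $\|\cdot\|_2$-distance to $xy$ is at most
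\[
\|x-\Pi_{FK}(x)\|_2\,\|y\|+|F|\,\|x\|\,\|y-\Pi_{F'K}(y)\|_2 .
\]
Choose first $F$ and then $F'$.

(2) Let $J$ be the linear space of those $x\in p\cM$ for which $(\cC)_1x$ is $K$-tight. It is $\|\cdot\|_2$-closed in $p\cM$. By (1), it is stable under right multiplication by $\cM$ and under left multiplication by $\mathscr N_{p\cM p}(\cC)$, hence also under left multiplication by $p\cM p$. It contains the entries of the row $\xi$ in Theorem \ref{popa}(2), because $c\xi_j=\sum_i\xi_i\theta(c)_{ij}$. As $\cM$ is a factor and $J\neq0$, we get $p\in J$.
\end{proof}

For a torsion free quotient, intertwining an irreducible subalgebra into the kernel already gives unitary conjugacy. The argument is a one-sided variant of those in \cite[Lemma 8.4]{IPP05} and \cite[Theorem 4.4]{CDHK20}.

\begin{lemma}\label{conj}
Let $H=M\rtimes P$ with $M$ icc and $P$ torsion free, and put $\cB=\El(M)$. Let $p\in\cB$, and let $\cA\subseteq p\cM p$ satisfy $\cA'\cap p\cM p=\mathbb Cp$ and $\cA\prec\cB$. Then $u^*\cA u\subseteq p\cB p$ for some $u\in\mathscr U(p\cM p)$.
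\end{lemma}

\begin{proof}
Take $q,\theta,\xi$ as in Theorem \ref{popa}(2), and put
\[
\cD=\theta(\cA)'\cap q\bM_n(\cM)q,\qquad \cD_0=\cD\cap\bM_n(\cB).
\]
By irreducibility, $\xi\xi^*=p$ and $\xi^*\xi$ is a minimal projection of $\cD$. If $z$ is its central support, then $\cD z$ is a matrix algebra. The normal homomorphism $x\mapsto xz$ thus has nonzero finite dimensional range on $\cD_0$, so $\cD_0$ has a minimal projection $f$ with $fz\neq0$.

We show that $f$ is minimal in $\cD$. Let $x\in f\cD f$ have Fourier components $x_h\in\bM_n(\cB)v_h$, $h\in P$. The maps $x\mapsto x_h$ are $\bM_n(\cB)$-bimodular, so $x_h\in f\cD f$ and $x_h^*x_h\in f\cD_0f=\mathbb Cf$. If $x_h\neq0$ for some $h\neq e$, a multiple $y$ of $x_h$ is a unitary of $f\cD f$. Its powers $y^j\in\bM_n(\cB)v_{h^j}$ are pairwise orthogonal, since $h$ has infinite order, and so they tend weakly to $0$. This is impossible, as the $y^jz$ are unitaries of the nonzero finite dimensional algebra $f\cD fz$. Hence $f\cD f=f\cD_0f=\mathbb Cf$.

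Consequently $f\leq z$, and $f$ is equivalent to $\xi^*\xi$ in $\cD$. Multiplying $\xi$ on the right by a partial isometry of $\cD$, we may assume that $\xi^*\xi=f$. Then $\xi^*\cA\xi=\theta(\cA)f\subseteq\bM_n(\cB)$. Since $\cB$ is a factor, there is $\zeta\in\bM_{n,1}(\cB)$ with $\zeta\zeta^*=f$ and $\zeta^*\zeta=p$. Take $u=\xi\zeta$.
\end{proof}

\subsection{Relative Bi-exactness and Relative Hyperbolicity}

Let $\mathscr G$ be a finite family of subgroups of a group $\Gamma$. A subset of $\Gamma$ is \emph{small} relative to $\mathscr G$ if it is covered by finitely many sets $s\Lambda t$ with $s,t\in\Gamma$ and $\Lambda\in\mathscr G$. We write $x\to\infty/\mathscr G$ if $x$ eventually leaves every small set. Following \cite[Definition 15.1.2]{BO08}, $\Gamma$ is \emph{bi-exact relative to $\mathscr G$} if it is exact and some map $\mu:\Gamma\to\Prob(\Gamma)$ satisfies
\begin{equation}\label{mu}
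\lim_{x\to\infty/\mathscr G}\|\mu(sxt)-s\cdot\mu(x)\|_1=0\qquad\text{for all }s,t\in\Gamma.
\end{equation}

\begin{theorem}[{Ozawa \cite[Theorem 15.1.5]{BO08}}]\label{ozawa}
Let $\Gamma$ be bi-exact relative to $\mathscr G$, and let $\cC\subseteq p\El(\Gamma)p$ be a von Neumann subalgebra such that $\cC'\cap p\El(\Gamma)p$ is nonamenable. Then $\cC\prec\El(\Lambda)$ inside $\El(\Gamma)$ for some $\Lambda\in\mathscr G$.
\end{theorem}

\begin{theorem}\label{relhyp}
Let $\Gamma$ be finitely generated and hyperbolic relative to $\{P\}$.
\begin{enumerate}
\item {\rm(Osin \cite[Proposition 2.36]{Os06})} The group $P\cap hPh^{-1}$ is finite for every $h\in\Gamma\setminus P$.
\item {\rm(Osin \cite[Theorem 3.26]{Os06})} There are a finite symmetric generating set $X$ of $\Gamma$, with word metric $d$, and a constant $\nu>0$ with the following property. In any geodesic triangle of the Cayley graph of $\Gamma$ with respect to $X\cup P$, each vertex on one side is at $d$-distance at most $\nu$ from a vertex on the other two sides.
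\item {\rm(Ozawa \cite{Oz06})} If $P$ is exact, so is $\Gamma$.
\end{enumerate}
\end{theorem}

\section{The Groups of Class $\mathscr S$}

\subsection{Algebraic Properties}

Let $G=N\rtimes Q$ and $H=M\rtimes_\sigma P$, where $N=N_1\times N_2$, $M=M_1\times M_2$, and the actions preserve the direct factors. Put $H_k=M_k\rtimes P\leqslant H$. We will only use the following assumptions.
\begin{itemize}
\item[(G)] $Q=Q_1\times Q_2$, the groups $N_1,N_2,Q_1,Q_2$ are icc and nonamenable, and $vC_G(N)=\{e\}$.
\item[(H)] The groups $M_1,M_2,P$ are icc, $P$ is exact and torsion free, and each $H_k$ is finitely generated and hyperbolic relative to $\{P\}$.
\end{itemize}

\begin{lemma}\label{alg}
If $H$ satisfies {\rm(H)}, then:
\begin{enumerate}
\item[a)] $P$ acts freely on $M\setminus\{e\}$;
\item[b)] $P\cap hPh^{-1}=\{e\}$ for $h\in H\setminus P$, and $H_k\cap hH_kh^{-1}=M_k$ for $h\in H\setminus H_k$;
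\item[c)] $vC_H(M)$ and $vC_{H_k}(M_k)$ are trivial; in particular, $H$ and $H_k$ are icc.
\end{enumerate}
Every group in $\mathscr S$ satisfies both {\rm(G)} and {\rm(H)}.
\end{lemma}

\begin{proof}
For $m\in M$, the group $P\cap mPm^{-1}$ is the stabilizer of $m$ in $P$. If $e\neq m\in M_k$, it is finite by Theorem \ref{relhyp}(1), hence trivial. This gives a) and the first half of b). The second half follows because $H_k$ is the preimage of $P$ in $H/M_k\cong H_{3-k}$.

The subgroup $V=vC_H(M)$ is normal in $H$ and meets the icc group $M$ trivially, so it commutes with $M$. Let $mh\in V$ with $m\in M$ and $h\in P$. Then $h$ commutes with $m$, so $h=e$ or $m=e$ by a). In the first case $m\in V\cap M=\{e\}$. In the second case $h$ fixes all of $M$, so $h=e$. The same argument applies to $M_k\lhd H_k$, which proves c).

For the last assertion, recall that products of hyperbolic groups are exact, and that infinite property (T) groups are finitely generated and nonamenable. Thus (H) holds, and (G) then follows from c).
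\end{proof}

The definition of $\mathscr S$ in \cite[Section 3.2]{CDHK20} allows the $Q_i$ to be bi-exact and weakly amenable instead of hyperbolic. Bi-exact groups are exact, so these groups satisfy (G) and (H) as well.

\subsection{Bi-exactness}

The next statement is due to Chifan, Toyosawa and Yang \cite{CTY26}. Our proof adapts the familiar averaging over nearby geodesics in hyperbolic groups; see \cite[Section 5.3]{BO08}.

\begin{theorem}\label{biexact}
If $\Gamma$ is finitely generated and hyperbolic relative to an exact subgroup $P$, then $\Gamma$ is bi-exact relative to $\{P\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{relhyp}(3), we only have to construct $\mu$. Take $X,d,\nu$ from Theorem \ref{relhyp}(2) and put $\lambda=\nu+1$. Geodesics are taken in the Cayley graph of $X\cup P$, whereas distances and balls refer to $d$. First observe that
\begin{equation}\label{short}
d(a,z)\leq\lambda\,d(a,a')\qquad\text{for every vertex $z$ on a geodesic $[a,a']$.}
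\end{equation}
Indeed, argue by induction on $k=d(a,a')$, the case $k=0$ being trivial. Choose $a''$ with $d(a,a'')=k-1$ and $d(a'',a')=1$. Then $z$ is within $\nu$ of $a'$ or of a vertex on $[a,a'']$, so $d(a,z)\leq\nu+\lambda(k-1)+1=\lambda k$.

For $a,b,z\in\Gamma$ define
\begin{align*}
D_{a,b}(z)&=\min\{d(z,a),d(z,b)\},\\
\ell_{a,b}(z)&=\min\{d(a,a')+d(b,b'):\ z\text{ is a vertex on some geodesic from $a'$ to $b'$}\},\\
f_{a,b}(z)&=\max\{0,\ D_{a,b}(z)-\lambda\ell_{a,b}(z)-2\nu\}.
\end{align*}
These functions are invariant under simultaneous left translation of $a,b,z$. Moreover, $D_{a,b}(z)$ and $\ell_{a,b}(z)$ are $1$-Lipschitz in $a$ and in $b$. Writing $f_x=f_{e,x}$, we obtain
\begin{equation}\label{lip}
\|f_{sxt}-s\cdot f_x\|_\infty=\|f_{e,sxt}-f_{s,sx}\|_\infty\leq C_{s,t}:=(\lambda+1)(d(e,s)+d(e,t)).
\end{equation}

\begin{claim}\label{ratio}
Each $f_x$ has finite support. As $x\to\infty/\{P\}$, the function $f_x$ is eventually nonzero and $\kappa(x):=|\supp f_x|/\|f_x\|_1\to0$.
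\end{claim}

\noindent\emph{Proof of Claim \ref{ratio}.}
Fix a geodesic $e=z_0,z_1,\dots,z_n=x$. Suppose that $f_x(z)>0$, and let the geodesic $[a',b']$ through $z$ realize $\ell_{e,x}(z)$. Cutting a quadrilateral into two triangles shows that $z$ is within $2\nu$ of some $z_j$, or of a vertex on $[e,a']$ or $[x,b']$. In the last two cases \eqref{short} would give $D_{e,x}(z)\leq2\nu+\lambda\ell_{e,x}(z)$, that is, $f_x(z)=0$. Hence $|\supp f_x|\leq\beta(n+1)$, where $\beta$ is the cardinality of a ball of radius $2\nu$.

On the other hand, $\ell_{e,x}(z_j)=0$ for every $j$, so
\[
\|f_x\|_1\geq(n+1)(m(x)-2\nu),\qquad\text{where}\quad m(x)=\frac1{n+1}\sum_{j=0}^nD_{e,x}(z_j).
\]
It therefore suffices to show that $\{x:m(x)\leq T\}$ is small for every $T>0$.

Let $x\neq e$ belong to this set. From $D_{e,x}(z_j)\geq\min\{j,n-j\}$ we get $m(x)\geq(n-1)/4$, so $n\leq4T+1$. Hence $D_{e,x}(z_j)\leq R:=(4T+2)T$ for every $j$. In other words, all $z_j$ lie in $B\cup xB$, where $B$ is the ball of radius $R$ about $e$. If $j<n$ is the largest index with $z_j\in B$, then $z_{j+1}\in xB$, and so
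\[
x=z_j\,(z_j^{-1}z_{j+1})\,(z_{j+1}^{-1}x)\in B\,(X\cup P)\,B.
\]
This set is small and depends only on $T$. \hfill$\blacksquare$

\medskip
Put $\mu(x)=f_x/\|f_x\|_1$, and define $\mu(x)$ arbitrarily if $f_x=0$. By \eqref{lip} and Claim \ref{ratio},
\[
\|\mu(sxt)-s\cdot\mu(x)\|_1\leq\frac{2\|f_{sxt}-s\cdot f_x\|_1}{\max\{\|f_{sxt}\|_1,\|f_x\|_1\}}\leq2C_{s,t}\big(\kappa(sxt)+\kappa(x)\big)\longrightarrow0
\]
as $x\to\infty/\{P\}$.
\end{proof}

We pass to fiber products as in \cite[Lemma 15.3.3]{BO08}.

\begin{corollary}\label{fiber}
If $H$ satisfies {\rm(H)}, then $H$ is bi-exact relative to $\{H_1,H_2\}$.
\end{corollary}

\begin{proof}
The quotient maps $\rho_k:H\to H/M_{3-k}\cong H_k$ embed $H$ into $H_1\times H_2$, so $H$ is exact. Let $\mu_k$ satisfy \eqref{mu} for $H_k$ and $\{P\}$. Since $\rho_k$ is onto and $\rho_k^{-1}(P)=H_{3-k}$, the condition $x\to\infty/\{H_1,H_2\}$ implies $\rho_k(x)\to\infty/\{P\}$ for both $k$. As $H$ acts freely on $H_1\times H_2$ by left translation, there is an $H$-equivariant map $H_1\times H_2\to H$. The push-forward of $\mu_1(\rho_1(x))\otimes\mu_2(\rho_2(x))$ under this map satisfies \eqref{mu}.
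\end{proof}

\section{Isomorphisms of Factors Arising from Class $\mathscr S$}

From now on $H$ satisfies (H), $\cM=\El(H)$ and $\cB=\El(M)$. We begin by locating the subalgebras with large relative commutant.

\begin{theorem}\label{locate}
Let $\cC\subseteq p\cM p$ be a von Neumann subalgebra that commutes with a nonamenable subfactor of $p\cM p$. Then one of the following holds:
\begin{enumerate}
\item $\cC\prec\El(M_k)$ for some $k\in\{1,2\}$;
\item $\mathscr N_{p\cM p}(\cC)''\prec\El(P)$.
\end{enumerate}
If $\cC$ is regular, then $(\cC)_1$ is $M_k$-tight for some $k$.
\end{theorem}

\begin{proof}
Put $\cN=\mathscr N_{p\cM p}(\cC)''$ and assume that (1) fails. The algebra $\cC'\cap p\cM p$ contains a nonamenable factor unitally, so none of its nonzero corners is amenable. By Corollary \ref{fiber} and Theorem \ref{ozawa}, $\cC\prec\El(H_k)$ for some $k$. By Lemma \ref{alg}, we may apply Lemma \ref{mixing} with $(S,K)=(H_k,M_k)$. It gives a nonzero partial isometry $\xi$ with $\xi\xi^*\in\cC'\cap p\cM p$ and $\xi^*\cN\xi\subseteq\El(H_k)$.

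Thus $\xi^*\cC\xi$ is a subalgebra of a corner of $\El(H_k)$, in which it commutes with the nonamenable algebra $\xi^*(\cC'\cap p\cM p)\xi$. By Theorems \ref{biexact} and \ref{ozawa}, $\xi^*\cC\xi\prec\El(P)$ inside $\El(H_k)$. Multiplying the intertwiner of Theorem \ref{popa}(2) on the left by $\xi$, we get $\cC\prec\El(P)$. Also $\cC\nprec\mathbb C$, because (1) fails. Now Lemma \ref{mixing} with $(S,K)=(P,\{e\})$ gives (2), together with a nonzero partial isometry $\zeta\in p\cM$ such that $\zeta^*\cN\zeta\subseteq\El(P)$.

If $\cC$ were regular, the projection $q=\zeta^*\zeta$ would satisfy $q\cM q\subseteq\El(P)$. Then $qv_mq=E_P(qv_mq)=0$ for all $m\in M\setminus\{e\}$, so the infinitely many projections $v_mqv_m^*$, $m\in M$, would be pairwise orthogonal. This is absurd. Hence a regular $\cC$ satisfies (1), and Lemma \ref{tight}(2) applies.
\end{proof}

Let now $G$ satisfy (G), and let $\Theta:\El(G)\to p\cM p$ be a $\ast$-isomorphism. Write
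\[
\cA_i=\Theta(\El(N_i)),\qquad \cA=\Theta(\El(N)),\qquad w_g=\Theta(u_g)\quad(g\in Q).
\]
Then $\cA'\cap p\cM p=\mathbb Cp$, and $\cA_1,\cA_2$ are commuting, regular, nonamenable subfactors. We are free to conjugate $\Theta$ and $p$ by a unitary of $\cM$. The next result places the core algebra $\cA$.

\begin{proposition}\label{core}
After such a conjugation, $p\in\cB$, $\cA\subseteq p\cB p$, and there is a surjective homomorphism $\delta:Q\to P$ with $w_g\in\cB v_{\delta(g)}$ for all $g\in Q$.
\end{proposition}

\begin{proof}
Since $\cB$ is a II$_1$ factor, we may assume that $p\in\cB$. By Theorem \ref{locate}, both $(\cA_1)_1$ and $(\cA_2)_1$ are $M$-tight. By Lemma \ref{tight}(1), so is the group $\mathscr U(\cA_1)\mathscr U(\cA_2)$, which generates $\cA$. Hence $\cA\prec\cB$, and Lemma \ref{conj} lets us assume that $\cA\subseteq p\cB p$.

Fix $g\in Q$ and expand $w_g=\sum_{h\in P}x_h$ with $x_h\in\cB v_h$. Each $x_h$ lies in $p\cM p$. For $a\in\cA$, both $a$ and $w_gaw_g^*$ lie in $\cB$, so comparing Fourier components gives $x_ha=(w_gaw_g^*)x_h$. Thus $w_g^*x_h\in\cA'\cap p\cM p=\mathbb Cp$. It follows that $w_g\in\cB v_{\delta(g)}$ for a unique $\delta(g)\in P$, and uniqueness shows that $\delta$ is a homomorphism.

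As $\cA$ and the $w_g$ generate $p\cM p$, we have $p\cM p\subseteq\El(M\rtimes\delta(Q))$. But $p\cB v_hp\neq0$ for every $h\in P$, since $\cB$ is a factor. So $\delta$ is onto.
\end{proof}

Next we identify the acting group. The way we use weak mixing in Claim \ref{unitary} comes from Popa's work on untwisting cocycles \cite{Po06}.

\begin{proposition}\label{acting}
In the situation of Proposition \ref{core} we have $p=1$, and there are a unitary $u\in\cB$ and a character $\eta:Q\to\mathbb T$ such that $w_g=\eta(g)uv_{\delta(g)}u^*$ for all $g\in Q$.
\end{proposition}

\begin{proof}
Since $w_g\in\cB v_{\delta(g)}$, the formula $\pi_g(x)=w_gxv_{\delta(g)}^*$ defines a unitary representation $\pi$ of $Q$ on $pL^2(\cB)$.

\begin{claim}\label{findim}
The representation $\pi$ has a nonzero finite dimensional invariant subspace $V$.
\end{claim}

\noindent\emph{Proof of Claim \ref{findim}.}
As $P=\delta(Q_1)\delta(Q_2)$ is infinite, some $\delta(Q_i)$ is infinite. Put $\cC=\Theta(\El(Q_i))$. If $g_j\in Q_i$ have distinct images under $\delta$, then $\|E_M(xw_{g_j}y)\|_2\to0$ for all $x,y\in\cM$. Hence $\cC\nprec\cB$. Since $\cC$ commutes with the nonamenable factor $\Theta(\El(Q_{3-i}))$ and is normalized by every $w_g$, Theorem \ref{locate} gives $\Theta(\El(Q))\prec\El(P)$.

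If the claim fails, then $\pi$ is weakly mixing, so there are $g_j\in Q$ with $\pi_{g_j}\to0$ in the weak operator topology. For $x,y\in\cB$ we have
\[
E_P(y^*w_gx)=E_P\big(y^*\pi_g(px)v_{\delta(g)}\big)=\langle\pi_g(px),py\rangle\,v_{\delta(g)} .
\]
The map $E_P$ is $\El(P)$-bimodular, and $\cB\El(P)$ spans a dense subspace of $L^2(\cM)$. Therefore $\|E_P(y^*w_{g_j}x)\|_2\to0$ for all $x,y\in\cM$. This contradicts $\Theta(\El(Q))\prec\El(P)$. \hfill$\blacksquare$

\begin{claim}\label{unitary}
We have $V\subseteq\cB$, and $x^*y\in\mathbb C1$ for all $x,y\in V$.
\end{claim}

\noindent\emph{Proof of Claim \ref{unitary}.}
By Lemma \ref{alg}a), the representation $\sigma$ of $P$ on $L^2(\cB)\ominus\mathbb C1=\ell^2(M\setminus\{e\})$ is a multiple of the regular representation. So every finite dimensional $P$-invariant subspace of $L^2(\cB)$ lies in $\mathbb C1$. For $x,y\in V$ we have, in $L^1(\cB)$,
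\begin{equation}\label{inner}
\pi_g(x)^*\pi_g(y)=\sigma_{\delta(g)}(x^*y).
\end{equation}
Let $x_1,\dots,x_n$ be an orthonormal basis of $V$. The element $\sum_ix_i^*x_i\in L^1(\cB)$ does not depend on the choice of basis, so it is $P$-invariant by \eqref{inner} and the surjectivity of $\delta$. Its spectral projections are then scalars, and so is the element itself. Hence the $x_i$ are bounded, that is, $V\subseteq\cB$. By \eqref{inner} again, the products $x^*y$ span a finite dimensional $P$-invariant subspace of $L^2(\cB)$, which must lie in $\mathbb C1$. \hfill$\blacksquare$

\medskip
Take $u\in V$ with $\|u\|_2=1$. By Claim \ref{unitary}, $u^*u=1$, so $u$ is a unitary of the finite algebra $\cB$. Since $u=pu$, we get $p=1$. Claim \ref{unitary} also gives $u^*V\subseteq\mathbb C1$, so $V=\mathbb Cu$. Thus $\pi_g(u)=\eta(g)u$ for a character $\eta$, which is the desired formula.
\end{proof}

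It remains to separate the two tensor factors.

\begin{theorem}\label{main}
The conclusion of Theorem A holds whenever $G$ satisfies {\rm(G)} and $H$ satisfies {\rm(H)}.
\end{theorem}

\begin{proof}
By Propositions \ref{core} and \ref{acting}, $p=1$, and after a unitary conjugation we have $\cA\subseteq\cB$ and $w_g=\eta(g)v_{\delta(g)}$ for all $g\in Q$. Since $w_g$ is not a scalar for $g\neq e$, the map $\delta$ is injective, hence an isomorphism. Now $L^2(\cM)=\bigoplus_{g\in Q}L^2(\cA)w_g$, and $\cB$ is orthogonal to every summand with $g\neq e$. So $\cA=\cB$.

Fix $i\in\{1,2\}$. By Theorem \ref{locate}, $(\cA_i)_1$ is $M_k$-tight for some $k=k(i)$. We show that $\cA_i\subseteq\El(M_k)$. Given $\varepsilon>0$, since $\cA_i\subseteq\El(M)$ there is a finite set $F\subseteq M_{3-k}$ such that
\[
\|a-\Pi_{FM_k}(a)\|_2\leq\varepsilon\qquad\text{for all }a\in(\cA_i)_1 .
\]
The $w_g$ normalize $\cA_i$, so $\sigma_h(\cA_i)=\cA_i$ for every $h\in P$. The same estimate therefore holds with $\sigma_h(F)$ in place of $F$. As the infinite group $P$ acts freely on $M_{3-k}\setminus\{e\}$, we can choose $h$ with $\sigma_h(F)\cap F\subseteq\{e\}$. Then $FM_k\cap\sigma_h(F)M_k\subseteq M_k$, and the two estimates give $\|a-E_{M_k}(a)\|_2\leq2\varepsilon$ for all $a\in(\cA_i)_1$. Since $\varepsilon$ was arbitrary, $\cA_i\subseteq\El(M_{k(i)})$.

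Because $\cA_1$ and $\cA_2$ generate $\cB$, we have $k(1)\neq k(2)$, and after relabeling $k(i)=i$. Then $\El(M_i)\subseteq\cA_{3-i}'\cap\cA=\cA_i$, so $\cA_i=\El(M_i)$. Let $\Theta_i$ be the restriction of $\Theta$ to $\El(N_i)$. We obtain
\[
\Theta((x_1\otimes x_2)u_g)=\eta(g)(\Theta_1(x_1)\otimes\Theta_2(x_2))v_{\delta(g)},
\]
and undoing the unitary conjugation finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem A and Corollary B]
Theorem A follows from Theorem \ref{main} and Lemma \ref{alg}. Taking $H=G$ shows that $\El(G)$ is not isomorphic to $p\El(G)p$ unless $p=1$, so $\mathcal F(\El(G))=\{1\}$. Finally, $\El(G)^s\cong\El(G)^t$ implies $s/t\in\mathcal F(\El(G))$, and hence $s=t$.
\end{proof}

\end{document}
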